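\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\def\C{\mathbb C}
\def\p{\partial}
\def\si{\sigma}
\def\om{\omega}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\Ga{\Gamma}
\def\bG{\overline{\Gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The optimal growth condition in the Liouville theorem\\ for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a uniformly continuous maximal $m$-subharmonic function in $\C^n$ is constant if it is bounded from above by $o(\log|z|)$ on a sequence of spheres tending to infinity. No lower bound is assumed, and the rate is optimal. The result follows from a sharp oscillation estimate, valid for all symmetric convex cones. For $m=2$ we also classify the uniformly continuous solutions of logarithmic growth: each is a function of one complex linear form. For $3\le m<n$ we construct Lipschitz solutions of growth $(\log|z|)^{2+\ep}$ which are not plurisubharmonic.
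\end{abstract}

\section*{Introduction}

The homogeneous complex Hessian equation
$$(dd^cu)^m\wedge\beta^{n-m}=0,\qquad \beta=dd^c|z|^2,$$
describes the maximal functions among locally bounded $m$-subharmonic ones. For $m=1$ and $m=n$ its entire solutions are harmonic and plurisubharmonic, respectively. In both cases a solution with $u\le o(\log|z|)$ is constant. For $1<m<n$ neither classical argument applies, since the equation is degenerate and $\C^n$ carries bounded nonconstant $m$-subharmonic functions.

Dinew and Ko\l odziej \cite{DK} proved that an entire solution is constant if it is bounded and has bounded gradient. Together with the estimate of Hou, Ma and Wu \cite{HMW}, this solved the Hessian equation on compact K\"ahler manifolds. Their theorem was extended to $(n-1)$-plurisubharmonic functions by Tosatti and Weinkove \cite{TW}, and to all symmetric convex cones by Sz\'ekelyhidi \cite{Sz}. Recently Fang, Ma and Wu \cite{FMW} characterized the convex constraint sets, not necessarily conical, for which bounded and globally H\"older continuous solutions are constant. All these results assume that $u$ is bounded from both sides, and they are proved by induction on the dimension. The gradient estimate on manifolds can now be obtained without them (\cite{CL}, \cite{GS}).

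In this note we replace boundedness by the optimal one-sided growth condition, and the gradient bound by uniform continuity. For a function $u$ on $\C^n$ put
$$M(R)=\sup_{|z|\le R}u(z),\qquad \ka=\liminf_{R\to\infty}\frac{M(R)}{\log R}\in[0,\infty],\qquad
\om(t)=\sup_{|x-y|\le t}|u(x)-u(y)|.$$

\begin{theorem}[\bf Main result]\label{main}
Let $u$ be a uniformly continuous maximal $m$-subharmonic function in $\C^n$, $1\le m\le n$. If $\ka=0$, then $u$ is constant. In particular this holds if $u$ is bounded from above.
\end{theorem}

For $m\ge2$ the Lipschitz solution $\log^+|z_1|$ shows that the growth condition cannot be weakened. Theorem \ref{main} is the case $\ka=0$ of the following inequality.

\begin{theorem}[\bf Oscillation estimate]\label{osc}
Let $u$ be a uniformly continuous maximal $m$-subharmonic function in $\C^n$ with $\ka<\infty$. Then
\begin{equation}\label{eq:osc}
\om(t)\le\om(r)+\ka\log\frac tr,\qquad 0<r\le t.
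\end{equation}
Moreover $M(R)/\log R\to\ka$, and $-o(\log|z|)\le u(z)\le\ka\log|z|+O(1)$ as $z\to\infty$.
\end{theorem}

For $m\geq2$ the solution $V(|z_1|)$, where $V(t)=t$ for $t\le1$ and $V(t)=1+\log t$ for $t\ge1$, gives equality in (\ref{eq:osc}) for all $t\ge r\ge1$. We prove both theorems for viscosity solutions associated with an arbitrary cone from \cite{Sz}.

For $m=2$, which is the only intermediate case in $\C^3$, we can go further. First, we find all solutions of critical growth.

\begin{theorem}[\bf Critical growth]\label{crit}
Let $u$ be a uniformly continuous maximal $2$-subharmonic function in $\C^n$, $n\ge2$, with $\ka<\infty$. Then $u=v\circ\ell$, where $\ell$ is a complex linear form and $v$ is subharmonic in $\C$.
\end{theorem}

The solution $\log^+|z_1z_2|$ shows that uniform continuity is needed here. Second, in the Liouville theorem a lower bound can replace all regularity assumptions.

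\begin{theorem}\label{nocont}
A maximal $2$-subharmonic function in $\C^n$, $n\ge2$, with $0\le u\le o(\log|z|)$ is constant.
\end{theorem}

One might hope that a bounded gradient alone forces a solution to be plurisubharmonic. This is false, even for very slow growth.

\begin{theorem}\label{example}
Let $3\le m<n$ and $\gamma>2$. There is a Lipschitz maximal $m$-subharmonic function in $\C^n$ with $0\le u\le(\log^+|z|^2)^\gamma$ which is not plurisubharmonic.
\end{theorem}

Two questions are not settled here. We do not know whether uniform continuity can be dropped from Theorem \ref{main}. Nor do we know whether, for $m\ge3$, a uniformly continuous solution with $\ka<\infty$ must be a function of $m-1$ linear forms.

The proof of Theorem \ref{osc} uses neither induction nor compactness. It rests on a Harnack type inequality for pairs of points, obtained by the doubling of variables of Ishii and Lions \cite{IL}. The logarithmic kernel is suggested by the three circles theorem for plurisubharmonic functions; a logarithmic sup-convolution was also used, for a different purpose, by Chu and Liu \cite{CL}. The missing ellipticity is supplied by Lemma \ref{margin}. Theorems \ref{crit} and \ref{nocont} use a Gaussian form of the Lelong--Skoda monotonicity formula \cite{Sk}, applied to the current $du\wedge d^cu\wedge\beta^{n-2}$.

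\section{Preliminaries}

Let $\si_j$ be the elementary symmetric polynomials and $\Ga_m=\{\la\in\mathbb R^n:\si_1(\la),\dots,\si_m(\la)>0\}$. A smooth function is $m$-subharmonic ($m$-sh for short) if the eigenvalues of its complex Hessian lie in $\bG_m$. We refer to \cite{Bl} for the general theory. An $m$-sh function $u$ is \emph{maximal} if every $m$-sh function which is at most $u$ outside a compact set is at most $u$ everywhere.

We shall use the following facts from \cite{Bl}. The standard mollifications of an $m$-sh function are $m$-sh and decrease to it. For locally bounded $m$-sh $u$ the measure $(dd^cu)^m\wedge\beta^{n-m}$ is nonnegative, and it is the weak limit of the corresponding measures of the mollifications. It vanishes exactly when $u$ is maximal. In particular, a continuous plurisubharmonic function of at most $m-1$ of the variables is a maximal $m$-sh function.

From now on $\Ga\subset\mathbb R^n$ is an open convex symmetric cone with $\Ga_n\subset\Ga\subset\Ga_1$. The same letter denotes the set of Hermitian matrices with eigenvalues in $\Ga$, which is again an open convex cone \cite{Da}. Adding a positive definite matrix to an element of $\bG$ gives an element of $\Ga$.

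\begin{definition}
A continuous function $u$ is a $\Ga$-solution if, for every $\mathcal C^2$ function $\varphi$, the matrix $(\varphi_{j\bar k})$ belongs to $\bG$ at local maxima of $u-\varphi$ and does not belong to $\Ga$ at local minima of $u-\varphi$.
\end{definition}

A continuous maximal $m$-sh function $u$ is a $\Ga_m$-solution. The first condition passes to the limit from the mollifications. Suppose the second one failed at $x_0$, with $\varphi(x_0)=u(x_0)$. For $0<\delta'\ll\delta\ll1$ we could replace $u$ near $x_0$ by $\max(u,\varphi-\delta|z-x_0|^2+\delta')$, contradicting maximality.

We need the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $f,v$ be continuous, let $\Phi$ be smooth, and suppose that $f(x)+v(y)-\Phi(x,y)$ has a local maximum at $(x_0,y_0)$. Then for each $\delta>0$ there are real quadratic forms $X,Y$ such that $(D_x\Phi,X)$ and $(D_y\Phi,Y)$ belong to the closed superjets of $f$ at $x_0$ and of $v$ at $y_0$, and $X\oplus Y\le D^2\Phi+\delta I$. Passing to Hermitian parts, $X\mapsto\frac14(X(\xi)+X(i\xi))$, gives the same inequality for complex Hessians. The two conditions defining a $\Ga$-solution are closed, so they hold for closed jets.

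The next lemma says that shrinking a negative diagonal entry moves a matrix a definite distance into the cone.

\begin{lemma}\label{margin}
There is $c_\Ga>0$ with the following property. Let $A\in\bG$ satisfy $A_{1\bar1}=-a<0$. Let $0\le\theta\le1$ and $D=\diag(1-\theta,1,\dots,1)$. Then
$$DAD-c_\Ga\,\theta a\,I\in\bG .$$
\end{lemma}

\begin{proof}
Let $A'$ be obtained from $A$ by deleting the first row and column. Averaging $A$ with its conjugate by $\diag(-1,1,\dots,1)$ gives $(-a)\oplus A'\in\bG$. We have
$$DAD=(1-\theta)A+\theta\big(((1-\theta)a)\oplus A'\big).$$
So it is enough to show that $(0\oplus A')-c_\Ga aI\in\bG$. Diagonalize $A'$ and write $\la=(-a,\la')\in\bG$ for the eigenvalues of $(-a)\oplus A'$.

Let $J=\{i:\la_i\ge0\}$, which is nonempty because $\Ga\subset\Ga_1$. For $i\in J$ we have $\la_i-\la_1\ge a$. Hence $\la+a(e_1-e_i)$ lies on the segment joining $\la$ to the vector with $\la_1$ and $\la_i$ interchanged. Thus $(0,\la')-ae_i\in\bG$, and averaging over $J$ gives
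$$(0,\la')-\frac a{|J|}\mathbf 1_J\in\bG .$$
For large $N$ all entries of $N\mathbf 1_J-\la$ are positive, so $\mathbf 1_J\in\Ga$. Only finitely many vectors of this form exist. Therefore $\mathbf 1_J-c(1,\dots,1)\in\bG$ with $c=c(\Ga)>0$, and we can take $c_\Ga=c/n$.
\end{proof}

\section{A two-point Harnack inequality}

We write $B(R)$ for the closed ball of radius $R$ centered at the origin.

\begin{prop}\label{harnack}
There is $c=c(\Ga)>0$ with the following property. Let $u$ be a $\Ga$-solution near $B(2R)$. Let $U=M-u$, where $M$ is a constant, and assume $0<U\le\Lambda$ on $B(2R)$. Let $0<r<\rho\le R$ and $d>0$, and suppose that
$$u(y)-u(x)\le d\qquad\text{for } x,y\in B(2R),\ |x-y|\le r.$$
Put $L=\log(\rho/r)$ and $\phi(t)=L^{-1}\log(\rho/t)$. Let $0<\ep\le1$ and $K\ge\max\{1,\log(\Lambda/d)\}$ satisfy
\begin{equation}\label{small}
\rho LK\le c\,\ep^{3/2}R .
\end{equation}
Then for $|x|\le R$ and $r\le|x-y|<\rho$,
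\begin{equation}\label{eq:harnack}
U(y)+d\ \ge\ \Lambda^{-\ep}\big(\phi(|x-y|)\,U(x)\big)^{1+\ep}e^{-K|x|^2/R^2}.
\end{equation}
\end{prop}

\begin{proof}
Set $f=(1+\ep)\log U$, $v=-\log(U+d)$ and $g(h)=(1+\ep)\log\phi(|h|)$. We have to show that
$$G(x,y)=f(x)+v(y)+g(y-x)-K|x|^2/R^2-\ep\log\Lambda$$
is nonpositive. It tends to $-\infty$ as $|x-y|\to\rho$. If $|x-y|=r$, then $G\le\log U(x)-\log(U(y)+d)\le0$. If $|x|=R$, then $G\le\log(\Lambda/d)-K\le0$. So if the claim fails, $G$ has an interior maximum at some point $(x_0,y_0)$.

After a unitary change of coordinates, $y_0-x_0=te_1$ with $r<t<\rho$. Put
$$p=\frac1{2t\log(\rho/t)}\ \ge\ \frac1{2\rho L}.$$
At $te_1$ we have $\p g=-(1+\ep)p\,dz_1$ and $g_{1\bar1}=-(1+\ep)p^2$.

Apply the theorem on sums with $\Phi=-g(y-x)+K|x|^2/R^2$. The $(1,0)$-parts of the first order terms of the jets of $v$ and $f$ are, respectively,
$$(1+\ep)p\,dz_1\qquad\text{and}\qquad \alpha=-(1+\ep)p\,dz_1+b,\quad |b|\le K/R .$$
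The Hermitian parts $X,Y$ of the second order terms satisfy
\begin{equation}\label{sums}
X(\xi)+Y(\eta)\le(1+\ep)p^2|\eta_1-\xi_1|^2+\frac K{R^2}|\xi|^2+\delta(|\xi|^2+|\eta|^2)
\end{equation}
whenever $\eta-\xi\in\C e_1$.

Now $u=M+d-e^{-v}$ is an increasing function of $v$, and $u=M-e^{f/(1+\ep)}$ is a decreasing function of $f$. By the chain rule and the definition of a $\Ga$-solution, the Hermitian forms
$$A(\eta)=Y(\eta)-(1+\ep)^2p^2|\eta_1|^2,\qquad B(\xi)=-X(\xi)-\frac{|\alpha(\xi)|^2}{1+\ep}$$
satisfy $A\in\bG$ and $B\notin\Ga$.

First take $\xi=0$ and $\eta=e_1$ in (\ref{sums}). For $\delta\le\ep^2p^2$ we get
\begin{equation}\label{neg}
A_{1\bar1}\le-\ep(1+\ep)p^2+\delta\le-\ep p^2 .
\end{equation}
Next take $\eta=D\xi$, with $D$ as in Lemma \ref{margin} and $\theta=\ep/8$. Then
$$B(\xi)\ge A(D\xi)+(1+\ep)p^2\big[(1+\ep)(1-\theta)^2-\theta^2\big]|\xi_1|^2
-\frac{|\alpha(\xi)|^2}{1+\ep}-\Big(\frac K{R^2}+2\delta\Big)|\xi|^2 .$$
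The expression in square brackets is at least $1+\ep/2$, while
$$\frac{|\alpha(\xi)|^2}{1+\ep}\le\Big(1+\frac\ep4\Big)(1+\ep)p^2|\xi_1|^2+\frac{5K^2}{\ep R^2}|\xi|^2 .$$
Hence
$$B\ge DAD-\Big(\frac{6K^2}{\ep R^2}+2\delta\Big)I .$$
By (\ref{neg}) and Lemma \ref{margin},
$$DAD-\frac{c_\Ga\ep^2}{32\rho^2L^2}\,I\in\bG .$$
If (\ref{small}) holds with $c=\sqrt{c_\Ga}/14$, then $c_\Ga\ep^2/(32\rho^2L^2)>6K^2/(\ep R^2)$. For small $\delta$ this gives $B\in\Ga$, a contradiction.
\end{proof}

\section{Liouville theorem under one-sided growth}

Theorems \ref{main} and \ref{osc} are special cases of the following statement.

\begin{theorem}\label{general}
Let $u$ be a uniformly continuous $\Ga$-solution in $\C^n$ with $\ka<\infty$. Then all the conclusions of Theorem \ref{osc} hold. If $\ka=0$, then $u$ is constant.
\end{theorem}

\begin{proof}
Fix $r>0$, a number $d>\om(r)$, and points $x,y$ with $t=|x-y|\ge r$. Let $R\to\infty$ along a sequence for which $M(2R)/\log R\to\ka$, and write $s=\log R$. We apply Proposition \ref{harnack} with
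$$U=M(2R)+1-u,\qquad \Lambda=R^2,\qquad K=3s,\qquad \ep=s^{-3},\qquad \rho=Rs^{-7}.$$
Uniform continuity gives $1\le U\le1+(4R/r+1)\om(r)\le\Lambda$ on $B(2R)$ for large $R$. Also $L=s+o(s)$, so $\rho LK=O(Rs^{-5})$, whereas $\ep^{3/2}R=Rs^{-9/2}$. Thus the hypotheses hold for large $R$.

Since $\phi(t)\to1$ and $U(x)\ge1$, we have
$$\big(\phi(t)U(x)/\Lambda\big)^\ep e^{-K|x|^2/R^2}\ge1-O(s^{-2}).$$
As $U(x)=\ka s+o(s)$, inequality (\ref{eq:harnack}) gives $U(y)+d\ge\phi(t)U(x)-o(1)$. In other words,
\begin{equation}\label{last}
u(y)-u(x)\le d+\frac{U(x)}L\log\frac tr+o(1).
\end{equation}
Letting $R\to\infty$, and then $d\to\om(r)$, proves (\ref{eq:osc}).

Taking $r=1$ in (\ref{eq:osc}) we get $M(R)\le\ka\log R+O(1)$, so $M(R)/\log R\to\ka$. Consequently
$$u(z)\ge M(|z|)-\om(2|z|)\ge-o(\log|z|).$$
Finally, if $\ka=0$, then $\om(t)\le\om(r)$ for all $r\le t$. Letting $r\to0$ shows that $u$ is constant.
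\end{proof}

\begin{remark}\rm
Some growth of the gradient can be traded against the growth of $u$. Let $u$ be a locally Lipschitz $\Ga$-solution in $\C^n$, put $G(R)=2+\sup_{B(R)}|\nabla u|$, and suppose that
$$(1+M(R)^+)\log G(R)=o(\log R).$$
Then $u$ is constant. Indeed, fix $d>0$ and repeat the proof with $r=d/G(2R)$. We still have $U\le R^2$ and $L=s+o(s)$, and the middle term on the right of (\ref{last}) tends to zero.
\end{remark}

\section{The case $m=2$}

In this section $\Delta=\sum\p_j\bar\p_j$ and $|\p v|^2=\sum|v_j|^2$. For $x\in\C^n$ we put $Z_xv=\sum(z_j-x_j)v_j$. For a real function $v\in W^{1,2}_{loc}$ define a distribution $\si_2(v)$ by
\begin{equation}\label{weak}
-2\int\varphi\,\si_2(v)=\int\Big(\Delta\varphi\,|\p v|^2-\sum_{j,k}\varphi_{k\bar j}\,v_jv_{\bar k}\Big)dV .
\end{equation}
Since $dd^c(dv\wedge d^cv)=-(dd^cv)^2$, for smooth $v$ this is $\si_2$ of the eigenvalues of $(v_{j\bar k})$.

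Locally bounded subharmonic functions belong to $W^{1,2}_{loc}$. By mollification, for locally bounded $2$-sh $v$ the distribution $\si_2(v)$ is a positive multiple of $(dd^cv)^2\wedge\beta^{n-2}$. It is quadratic in $v$. So if $v$ and $\tilde v$ are locally bounded maximal $2$-sh functions, then
\begin{equation}\label{diff}
\si_2(v-\tilde v)=2\si_2(v)+2\si_2(\tilde v)-\si_2(v+\tilde v)\le0 .
\end{equation}

All functions below are differences of subharmonic functions of size $O(\log(2+|z|))$. Their Riesz masses and Dirichlet integrals on balls grow at most polynomially, so Gaussians may be used as test functions. For a function or measure $F$ put
$$P^x_sF=(\pi e^s)^{-n}\int F(z)\,e^{-|z-x|^2/e^s}dV(z),\qquad E_v(x,s)=e^sP^x_s|\p v|^2 .$$
Integration by parts gives
\begin{equation}\label{heat}
\p_sP^x_sv=e^sP^x_s\Delta v=P^x_s(Z_xv).
\end{equation}
For $\varphi=e^{-|z-x|^2/t}$, $t=e^s$, the integrand on the right of (\ref{weak}) equals
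$$t^{-2}\varphi\,\Big[\big(|z-x|^2-(n-1)t\big)|\p v|^2-|Z_xv|^2\Big].$$
Comparing this with the derivative of $E_v$, we obtain the monotonicity formula
\begin{equation}\label{mono}
\p_sE_v(x,s)=P^x_s|Z_xv|^2-2e^{2s}P^x_s\si_2(v).
\end{equation}
In particular $E_v$ is nondecreasing in $s$ when $\si_2(v)\le0$. We omit $x$ from the notation when $x=0$.

\begin{proof}[Proof of Theorem \ref{nocont}]
Suppose that $u$ is not constant, so that $E_u(0)>0$. Let $q(s)=(P_su^2)^{1/2}$. Since $u\ge0$, we have $\Delta u^2\ge2|\p u|^2$, and (\ref{heat}) gives $qq'\ge E_u$. By (\ref{heat}) we also have $qq'=P_s(uZ_0u)$. Hence $(q')^2\le P_s|Z_0u|^2=E_u'$ by (\ref{mono}). Therefore, for $s>0$,
$$q(s)q'(s)\ge E_u(0)+\frac{(q(s)-q(0))^2}s .$$
The first term on the right yields $q(s)\ge c\sqrt s$. The second then yields
$$(\log q)'\ge\frac1s-\frac{2q(0)}{sq(s)}\ge\frac1s-Cs^{-3/2}.$$
Thus $q(s)\ge c's$ for $s\ge1$. This contradicts $u=o(\log|z|)$.
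\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Theorem \ref{main} we may assume $k:=\ka/2>0$. Theorem \ref{osc} gives
\begin{equation}\label{bounds}
|u|\le k\log(2+|z|^2)+C_0,\qquad u\ge-o(\log|z|),\qquad M(e^{s/2})=ks+o(s).
\end{equation}
Write $E=E_u$ and $\nu(s)=e^sP_s\Delta u\ge0$.

\medskip
\emph{Step 1. A lower bound for the energy.}
The function $\psi=k\log(2+|z|^2)+C_0-u$ is nonnegative. Let $x_s$ be a maximum point of $u$ on $B(e^{s/2})$. Subharmonicity gives $P^{x_s}_su\ge ks+o(s)$, hence $P^{x_s}_s\psi=o(s)$.

If $\tau$ is fixed and $|x|\le Ce^{s/2}$, the kernel of $P^x_{s+\tau}$ is bounded by a constant times the kernel of $P^{x_{s'}}_{s'}$, where $s'=s+\tau+1$. It follows that
\begin{equation}\label{mean}
P^x_{s+\tau}u=ks+o(s)\qquad\text{uniformly for }|x|\le Ce^{s/2}.
\end{equation}
On the other hand, $P^x_0u=u(x)+O(1)$ by (\ref{eq:osc}). By (\ref{heat}) and (\ref{mono}) we have $\p_sE(x,s)\ge(\p_sP^x_su)^2$. Integrating from $0$ to $s+\tau$ and using the Cauchy--Schwarz inequality, we get
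\begin{equation}\label{lower}
E(x,s+\tau)\ge k^2s+o(s)\qquad\text{if }|x|\le Ce^{s/2}\text{ and }u(x)=o(s).
\end{equation}

\emph{Step 2. This bound is asymptotically an equality.}
By (\ref{mean}), $\int_0^S\nu=kS+o(S)$. By (\ref{heat}) and (\ref{bounds}),
$$\int_0^SE(s)\,ds+\int_0^Se^sP_s(u\Delta u)\,ds=\tfrac12\big(P_Su^2-P_0u^2\big)\le\tfrac12k^2S^2+O(S).$$
For $s\ge0$ we have $e^sP_s\big(\log(2+|z|^2)\Delta u\big)\le s\nu(s)+C\nu(s+1)$. So the negative part of $u$ contributes only $o(S^2)$ to the second integral. Together with (\ref{lower}) at $x=0$, this gives
$$\int_0^SE(s)\,ds=\tfrac12k^2S^2+o(S^2),\qquad \int_0^Se^sP_s(|u|\Delta u)\,ds=o(S^2).$$
Since $E$ is monotone, $E(s)=k^2s+o(s)$.

For $0<\ep<1$ we have $|z-x|^2\ge(1-\ep)|z|^2-|x|^2/\ep$, and therefore
$$E(x,s)\le(1-\ep)^{1-n}\exp\big(|x|^2e^{-s}/\ep\big)\,E\big(s-\log(1-\ep)\big).$$
Apply this at $s+N$ with $N$ large and use monotonicity. Letting $N\to\infty$ and then $\ep\to0$, we find
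\begin{equation}\label{upper}
E(x,s+\tau)\le k^2s+o(s)\qquad\text{for }|x|\le Ce^{s/2}.
\end{equation}

\emph{Step 3. The rescaled Riesz measures concentrate on a hyperplane.}
By Step 2 and Chebyshev's inequality there are $s_j\to\infty$ such that, at $s=s_j+1$, the quantity $\nu(s)$ stays bounded and $e^sP_s(|u|\Delta u)=o(s_j)$. Put
$$R_j=e^{s_j/2},\qquad F^j(z)=F(R_jz)\ \text{ for any function }F,\qquad \mu_j=\Delta u^j,\qquad \chi=e^{-|z|^2}.$$
Then
\begin{equation}\label{good}
\int e^{-|z|^2/e}d\mu_j\le C,\qquad \int|u^j|\,e^{-|z|^2/e}d\mu_j=o(s_j).
\end{equation}
The nonnegative Hermitian forms
$$Q_j(y)=\frac1{\pi^ns_j}\int\Big|\sum_l y_l\,\p_lu^j\Big|^2\chi\,dV$$
have traces $E(s_j)/s_j\to k^2$. Passing to a subsequence, we may assume that $Q_j\to Q\ne0$ and $\mu_j\to\mu$ weakly.

Let $y\in\operatorname{supp}\mu$. By (\ref{good}), along a further subsequence there are $y_j\to y$ with $u^j(y_j)=o(s_j)$. By (\ref{lower}) and (\ref{upper}),
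$$E(R_jy_j,s_j+2)-E(R_jy_j,s_j+1)=o(s_j).$$
Formula (\ref{mono}) now gives $\int|Z_{y_j}u^j|^2\chi\,dV=o(s_j)$. The same holds with $0$ in place of $y_j$. Subtracting, we get $Q_j(y_j)\to0$, so $Q(y)=0$.

Thus $\operatorname{supp}\mu$ lies in the kernel of $Q$, a proper complex subspace. After a unitary change of coordinates, $\operatorname{supp}\mu\subset\{z_1=0\}$.

\medskip
\emph{Step 4. Differences of $u$ have small tangential derivatives.}
Fix $h\in\C^n$ with $h_1=0$ and put $w=u(\cdot+h)-u$. This function is bounded and uniformly continuous, and $\si_2(w)\le0$ by (\ref{diff}).

We have $|\Delta w^j|\le\tilde\mu_j$, where $\tilde\mu_j$ is the sum of $\mu_j$ and its translate by $-h/R_j$. These measures converge to $2\mu$. By (\ref{good}), $p\chi$ is uniformly integrable with respect to them for every polynomial $p(z,\bar z)$. Moreover,
$$\int(w^j)^2e^{-|z|^2/2}dV\le C|h|^2R_j^{-2}E(s_j+1)\to0.$$
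So the identity $|\p w|^2=\frac12\Delta w^2-w\Delta w$ gives, for every polynomial $p\ge0$,
\begin{equation}\label{cacc}
\int p\chi\,|\p w^j|^2dV\le\int p\chi\,|w^j|\,d\tilde\mu_j+o(1).
\end{equation}
The right hand side is bounded, and it tends to zero for $p=|z_1|^2$.

The case $p=1$ shows that the nondecreasing function $E_w$ is bounded. Hence $E_w(s_j+2)-E_w(s_j+1)\to0$, and (\ref{mono}) gives $\int e^{-|z|^2/e}|\si_2(w^j)|\to0$.

Now apply (\ref{weak}) to $w^j$ with $\varphi=|z_1|^2\chi$. Its complex Hessian is
$$\chi\diag(1,0,\dots,0)+O\big(|z_1|(1+|z|)^3\chi\big).$$
The contribution of the error term tends to zero, by (\ref{cacc}) and the Cauchy--Schwarz inequality. Therefore $\int\chi\sum_{l\ge2}|\p_lw^j|^2dV\to0$. Writing $D_h$ for the real derivative in the direction $h$ and scaling back, we have for each $N$
\begin{equation}\label{tang}
\int_{B(NR_j)}|D_hw|^2dV=o(R_j^{2n-2}).
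\end{equation}

\emph{Step 5. Conclusion.}
Given $\ep>0$, use (\ref{eq:osc}) to choose an integer $J$ with $\om(J|h|)<\ep J$. We have
$$w=\frac{u(\cdot+Jh)-u}J-f,\qquad f=\frac1J\sum_{l=0}^{J-1}\big(w(\cdot+lh)-w\big),$$
so $|w|\le\ep+|f|$. By (\ref{tang}), $\int_{B(NR_j)}f^2dV=o(R_j^{2n-2})$ for each $N$.

Since $f$ is uniformly continuous, the set $\{|f|>\ep\}\cap B(NR_j)$ meets only $o(R_j^{2n-2})$ unit lattice cubes. The mass of $\Delta u$ on a unit cube is uniformly bounded, because the oscillation of $u$ on the doubled cube is. Hence
$$\tilde\mu_j\big(\{|w^j|>2\ep\}\cap B(N)\big)\to0\qquad\text{for each }N.$$
Inequality (\ref{cacc}) with $p=1$ now gives $\limsup_j E_w(s_j)\le C\ep$, with $C$ independent of $\ep$. As $E_w$ is nondecreasing, it vanishes identically.

Thus $w$ is constant. Then $f=0$ and $|w|\le\ep$ for every $\ep>0$, so $w=0$. We have shown that $u$ depends only on $z_1$, and it is subharmonic in that variable.
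\end{proof}

\section{Lipschitz solutions which are not plurisubharmonic}

\begin{proof}[Proof of Theorem \ref{example}]
Adding variables on which a function does not depend preserves $m$-subharmonicity and the vanishing of the Hessian measure. So we may assume $n=m+1$. Write $z=(z',z'')\in\C^{m-1}\times\C^2$ and
$$a=\log|z'|^2,\qquad b=\log|z''|^2,\qquad \Psi=\min\{(a^+)^\gamma,(b^+)^\gamma\}.$$
Define
$$u=\sup\{v:\ v\text{ is $m$-sh in }\C^n,\ v\le\Psi\}.$$
Then $0\le u\le\Psi$. Let $C$ be the Lipschitz constant of $\Psi$. If $v$ is a competitor, so is $v(\cdot+h)-C|h|$. Hence $u$ is Lipschitz, and therefore $m$-sh.

Each of $(a^+)^\gamma$ and $(b^+)^\gamma$ is a plurisubharmonic function of at most $m-1$ variables, so it is a maximal $m$-sh function. If an $m$-sh function $v$ is at most $u$ outside a compact set, it follows that $v\le\Psi$ everywhere, and hence $v\le u$. Thus $u$ is maximal.

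The function $u$ is bounded on each plane $z'=\mathrm{const}$ and vanishes for $z''=0$. If it were plurisubharmonic, it would vanish identically. So it remains to find a competitor which is positive somewhere.

Fix $0<\mu<\gamma-2$ and put
$$F=(a^{-\mu}+b^{-\mu})^{-\gamma/\mu}\le\min(a,b)^\gamma .$$
We claim that $F$ is $m$-sh on $\{a,b>a_0\}$ when $a_0$ is large. Granting this, $\max(F-a_0^\gamma-1,0)$, extended by zero, is the required competitor.

The eigenvalues of the complex Hessian of $F$ are $X=e^{-a}F_a$ with multiplicity $m-2$, the number $Y=e^{-b}F_b$, and the two eigenvalues of
$$N=\begin{pmatrix}e^{-a}F_{aa}&e^{-(a+b)/2}F_{ab}\\ e^{-(a+b)/2}F_{ab}&e^{-b}F_{bb}\end{pmatrix}.$$
Let $x=a^{-\mu}/(a^{-\mu}+b^{-\mu})$ and $y=1-x$. Then $aF_a=\gamma xF>0$, $bF_b=\gamma yF>0$, and
\begin{gather*}
a^2F_{aa}=\gamma x(\gamma x-1-\mu y)F,\qquad b^2F_{bb}=\gamma y(\gamma y-1-\mu x)F,\\
abF_{ab}=\gamma(\gamma+\mu)xyF .
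\end{gather*}
In particular $F_{aa}F_{bb}-F_{ab}^2=O(xyF^2a^{-2}b^{-2})$. The $m$-th symmetric function of the eigenvalues is $X^{m-2}Y\Sigma$, where
\begin{align*}
\Sigma&=\tr N+\Big(\frac1Y+\frac{m-2}X\Big)\det N\\
&=\gamma F\left[\frac{x\big(\gamma x-1-\mu y+O(1/b)\big)}{a^2e^a}+\frac{y\big(\gamma y-1-\mu x+O(1/a)\big)}{b^2e^b}\right].
\end{align*}
The same formula without the $O$ terms gives $\tr N$.

Suppose $a\le b$; the other case is symmetric. Then $x\ge1/2$, so $\gamma x-1-\mu y\ge(\gamma-2-\mu)/2>0$. For large $a_0$ the first term in the brackets is thus at least $c\,a^{-2}e^{-a}$. If $y$ is close to $1/2$, the second term is positive too. Otherwise $b\ge(1+c')a$, and the second term is $O(e^{-c'a_0}a^{-2}e^{-a})$. In both cases $\Sigma>0$ and $\tr N>0$ for large $a_0$.

Thus the eigenvalues consist of a vector $\la'$ of $m$ positive numbers and one further number $\la$, and
$$\la>-\si_m(\la')/\si_{m-1}(\la').$$
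By Newton's inequalities the quotients $\si_j(\la')/\si_{j-1}(\la')$ decrease in $j$. Hence $\si_j(\la')+\la\si_{j-1}(\la')>0$ for all $j\le m$, and the claim follows.
\end{proof}

\begin{thebibliography}{HMW}

\bibitem[Bl]{Bl} Z. B\l ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst. Fourier (Grenoble) 55 (2005), 1735--1756.

\bibitem[CL]{CL} J. Chu, Y. Liu, \emph{Alternative proof of the gradient estimate for complex Hessian equations}, arXiv:2609.33091.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[Da]{Da} C. Davis, \emph{All convex invariant functions of hermitian matrices}, Arch. Math. 8 (1957), 276--278.

\bibitem[DK]{DK} S. Dinew, S. Ko\l odziej, \emph{Liouville and Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math. 139 (2017), 403--415; arXiv:1203.3995.

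\bibitem[FMW]{FMW} H. Fang, B. Ma, J. Wu, \emph{Liouville rigidity for real and complex degenerate Hessian equations}, arXiv:2607.21024.

\bibitem[GS]{GS} B. Guo, J. Song, \emph{Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem[HMW]{HMW} Z. Hou, X.-N. Ma, D. Wu, \emph{A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. 17 (2010), 547--561.

\bibitem[IL]{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[Sk]{Sk} H. Skoda, \emph{Prolongement des courants, positifs, ferm\'es de masse finie}, Invent. Math. 66 (1982), 361--376.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

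\bibitem[TW]{TW} V. Tosatti, B. Weinkove, \emph{The Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. 30 (2017), 311--346.

\end{thebibliography}

\end{document}
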